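\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\iten}{\ensuremath{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Property $\Gamma$ and the Daugavet property in tensor product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which projective and injective tensor products of von Neumann algebras and of their preduals inherit the Daugavet property. For von Neumann algebras $M$ and $N$ with separable preduals and no minimal projections, we prove the following:
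\begin{itemize}
\item $M\pten N$ has the Daugavet property if and only if $M_*\iten N_*$ has it, if and only if neither $M$ nor $N$ has a full factor as a direct summand.
\item $M$ has the weak operator Daugavet property if and only if it has no full factor as a direct summand.
\item If $M$ is a $\mathrm{II}_1$ factor, then $M\pten M$ has the Daugavet property if and only if $M$ has property $\Gamma$.
\end{itemize}
In particular, Werner's question on tensor products has a negative answer among classical spaces: the free group factor and the Fourier algebra of the free group are counterexamples.
\end{abstract}

\section{Introduction}\bigskip

A Banach space has the \textit{Daugavet property} if $\|I+T\|=1+\|T\|$ for every rank-one operator $T$ on it. The basic examples are the spaces $C(K)$ and $L_1(\mu)$ without atoms and their noncommutative counterparts. A von Neumann algebra $M$ has the property if and only if its predual $M_*$ has it, and this happens exactly when $M$ has no minimal projections \cite{oik,bm}.

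In 2001 Werner asked whether $X\pten Y$ and $X\iten Y$ have the Daugavet property whenever both $X$ and $Y$ have it \cite[Section 6, Question (3)]{werner}. The main results on this question are the following.
\begin{itemize}
\item It is not enough that one factor has the property \cite[Theorem 4.2 and Corollary 4.3]{kkw}.
\item The answer is positive in the commutative case, that is, for injective products of $L_1$-spaces and for projective products of $L_1$-preduals \cite{rtv}.
\item The \textit{weak operator Daugavet property} (WODP) gives a general sufficient condition. The space $X\pten Y$ has the Daugavet property if $X$ and $Y$ have the WODP \cite[Theorem 5.4]{mr}, and $X\iten Y$ has it if $X^*$ and $Y^*$ have the WODP \cite[Theorem 3.5]{rz}.
\item Hamad has recently shown that the Daugavet property does not imply the WODP \cite{ham1}, and that Werner's question has a negative answer for both tensor products \cite{ham2}.
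\end{itemize}
The tensor product counterexamples of \cite{ham2} are built for the purpose, by an infinite sequence of finite-dimensional extensions. To our knowledge, all the results obtained so far for a pair of classical Daugavet spaces are positive, and the question has remained open for von Neumann algebras.

In this paper we settle it for von Neumann algebras with separable predual and for their preduals. The answer is given by the invariant with which Murray and von Neumann distinguished the free group factors from the hyperfinite one \cite{mvn}, namely property $\Gamma$, or its negation, \textit{fullness} \cite{connes74}. Let $M$ and $N$ be von Neumann algebras with separable preduals and no minimal projections. In Theorems~\ref{theo:injective} and~\ref{theo:projective} we prove that the following assertions are equivalent:
\begin{enumerate}
\item $M\pten N$ has the Daugavet property.
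\item $M_*\iten N_*$ has the Daugavet property.
\item $M$ and $N$ have the WODP.
\item Neither $M$ nor $N$ has a full factor as a direct summand.
\end{enumerate}
The other four products, $M\iten N$, $M\iten N_*$, $M\pten N_*$ and $M_*\pten N_*$, always have the Daugavet property (Propositions~\ref{prop:easyinj} and~\ref{prop:easyproj}).

Thus property $\Gamma$ of a $\mathrm{II}_1$ factor is equivalent to the Daugavet property of its projective tensor square. For the free group factor $L(\mathbb F_2)$ and its predual, the Fourier algebra $A(\mathbb F_2)$, each of the spaces
$$L(\mathbb F_2)\pten L(\mathbb F_2),\qquad L(\mathbb F_2)\pten C[0,1],\qquad A(\mathbb F_2)\iten A(\mathbb F_2),\qquad A(\mathbb F_2)\iten L_1[0,1]$$
fails the Daugavet property. Kazhdan's property (T) provides a separable C$^*$-algebra with the same behaviour (Corollary~\ref{coro:kazhdan}).

The negative results all come from Theorem~\ref{theo:key} in Section~\ref{section:forms}. There we build a finite-rank bilinear form out of the antisymmetric $3\times 3$ matrices over a full factor. An entry of such a matrix belongs to a row and to a column at the same time. This forces every contractive form near ours to produce a state which almost satisfies the modular relations of a fixed normal state. By the spectral gap theorem of Connes and Marrakchi, the two states are then close in norm, and this is incompatible with the Daugavet property. The positive results, in Sections~\ref{section:injective} and~\ref{section:projective}, come from compressing by small, almost central projections.

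\section{Notation and preliminary results}\bigskip

All Banach spaces are complex and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. A \textit{slice} of $B_X$ is a non-empty set of the form $\{x\in B_X:\Re x^*(x)>\beta\}$. The Euclidean norm of $z\in\C^n$ is $|z|$.

\subsection{Tensor product spaces}

Our reference is \cite{ryan}. We identify $(X\pten Y)^*$ with the space $\mathcal B(X,Y)$ of bounded bilinear forms on $X\times Y$. On bounded sets, its weak$^*$ topology is that of pointwise convergence. The space $X\iten Y$ is the closure of $X\otimes Y$ in $\mathcal B(X^*,Y^*)$, and the injective norm respects subspaces. Since $X\iten Y$ embeds isometrically in $C(B_{X^*}\times B_{Y^*})$, a bounded sequence in $X\iten Y$ which converges pointwise on $X^*\times Y^*$ to an element of $X\iten Y$ converges weakly.

\subsection{The Daugavet property and the WODP}

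We use the following two facts.

\begin{lemma}\label{lemma:dau}\cite{kssw}, \cite[Lemma 3]{shv}
Let $X$ be a Banach space.
\begin{enumerate}
\item $X$ has the Daugavet property if and only if $\sup_{y\in S}\|x+y\|=2$ for every slice $S$ of $B_X$ and every $x$ in a dense subset of $S_X$.
\item If $X$ has the Daugavet property, then $\sup_{y\in W}\|x+y\|=2$ for every $x\in S_X$ and every non-empty relatively weakly open $W\subseteq B_X$. The same holds in $X^*$ for relatively weak$^*$ open subsets of $B_{X^*}$.
\end{enumerate}
\end{lemma}

Following \cite[Definition 5.2]{mr}, $X$ has the \textit{WODP} if for all $x_1,\ldots,x_n\in S_X$, $x'\in B_X$, $\varepsilon>0$ and every slice $S$ of $B_X$ there are $x\in S$ and an operator $T\colon X\to X$ with $\|T\|\leq 1+\varepsilon$, $\|Tx-x'\|<\varepsilon$ and $\|Tx_i-x_i\|<\varepsilon$ for all $i$.

\subsection{Operator algebras}

For a functional $\psi$ on a C$^*$-algebra we put $(a\psi b)(x):=\psi(bxa)$. Two elements $x,x'$ are \textit{orthogonal} if $x^*x'=0$ and $x{x'}^*=0$. In that case $\|x+\lambda x'\|=\max\{\|x\|,\|x'\|\}$ whenever $|\lambda|=1$.

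The first lemma is a form of Haagerup's theorem that duals of C$^*$-algebras are complex uniformly convex (see \cite{dgt}). We include a short proof.

\begin{lemma}\label{lemma:convex}
Let $X$ be a Banach space, $Y$ a C$^*$-algebra and $G\in\mathcal B(X,Y)$ with $\|G\|\leq 1$. If $\|x+\lambda x'\|\leq 1$ for all $|\lambda|=1$, then
$$\|G(x',\cdot)\|^2\leq 8\,(1-\|G(x,\cdot)\|).$$
\end{lemma}

\begin{proof}
Regard $f:=G(x,\cdot)$ and $g:=G(x',\cdot)$ as functionals on $Y^{**}$. Take a unitary $v\in Y^{**}$, $y\in B_{Y^{**}}$ and $s\geq 0$. For $|\lambda|=1$ the element $k_\lambda:=s(\bar\lambda y-\lambda y^*)$ is skew-adjoint. Hence $e^{k_\lambda}$ is unitary and $\|e^{k_\lambda}-1-k_\lambda\|\leq 2s^2$. As $\|f+\lambda g\|\leq 1$, we get $\Re(f+\lambda g)(v+vk_\lambda)\leq 1+2s^2$. Averaging over $\lambda$ gives $\Re f(v)+s\Re g(vy)\leq 1+2s^2$. Taking suprema over $y$ and then over $v$, the Russo--Dye theorem yields $\|f\|+s\|g\|\leq 1+2s^2$. Now put $s=\|g\|/4$.
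\end{proof}

Let $M$ be a von Neumann algebra with separable predual. A bounded sequence $(x_m)$ in $M$ is \textit{centralising} if $\|x_m\psi-\psi x_m\|\to0$ for all $\psi\in M_*$. Such a sequence satisfies $x_ma-ax_m\to0$ strongly for all $a\in M$. A factor is \textit{full} if for every centralising sequence there are scalars $\lambda_m$ with $x_m-\lambda_m1\to0$ strongly. A $\mathrm{II}_1$ factor is full exactly when it fails property $\Gamma$ \cite{connes74}. The free group factors are full and the hyperfinite $\mathrm{II}_1$ factor is not \cite{mvn}. There are also full factors of types $\mathrm{II}_\infty$ and $\mathrm{III}$ \cite{connes74}.

We write $(M,H,J,P)$ for the standard form of $M$ \cite{haag}, and $\sigma^\rho$ for the modular group of a faithful normal state $\rho$; see \cite{tak} for modular theory. We need three known results.

\begin{theorem}\label{theo:known}
Let $M$ be a von Neumann algebra with separable predual.
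\begin{enumerate}
\item If $M$ is a factor which is not full, then its asymptotic centraliser has no minimal projections. Consequently, for every $0<t<1$ there is a centralising sequence of projections which converges weak$^*$ to $t1$ \textup{(\cite[Sections 2 and 3]{connes74}, \cite[Section XIV.4]{tak})}.
\item If $M$ is a full factor, then the C$^*$-algebra generated by $M$ and $JMJ$ contains the compact operators on $H$ \textup{(\cite{connes76} for type $\mathrm{II}_1$, \cite{marr} in general)}.
\item Let $\U$ be a free ultrafilter on $\mathbb N$. Let $\mathcal M$ be the von Neumann algebra generated on the ultrapower $H_\U$ by the bounded sequences of $M$. Then $(\mathcal M,H_\U,J_\U,P_\U)$ is a standard form \textup{(\cite{ray}, \cite[Theorem 3.18]{ah})}.
\end{enumerate}
\end{theorem}

The absence of full summands will be used only through the next lemma.

\begin{lemma}\label{lemma:central}
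Let $M$ be a von Neumann algebra with separable predual and with no full factor as a direct summand. Let $0<t<1$ and let $\mathcal E\subseteq M$ be a finite set of commuting projections. Then there are projections $q_m\in M$, commuting with $\mathcal E$, such that for all $a\in M$ and $\psi\in M_*$:
\begin{enumerate}
\item $q_maq_m\to ta$ and $(1-q_m)a(1-q_m)\to(1-t)a$ in the weak$^*$ topology;
\item $\limsup_m\|q_m\psi q_m\|\leq t\|\psi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $M$ is the direct sum of countably many non-full factors and of an algebra with atomless centre. Each summand contains a centralising sequence of projections converging weak$^*$ to $t1$. For the factors this is Theorem~\ref{theo:known}(1), and in the last summand we can take central projections. Adding them up, we obtain projections $r_m\in M$ with
\begin{equation}\label{eq:central}
r_m\to t1\ \text{ weak}^*,\qquad r_ma-ar_m\to0\ \text{ strongly for all }a\in M.
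\end{equation}
Let $e_1,\ldots,e_l$ be the minimal projections of the unital algebra generated by $\mathcal E$, and put $s_m:=\sum_je_jr_me_j$. Since $(1-e_j)r_me_j\to0$ strongly, both $s_m-r_m$ and $s_m-s_m^2=\sum_je_jr_m(1-e_j)r_me_j$ tend strongly to $0$. The projection $q_m:=\chi_{[1/2,1]}(s_m)$ commutes with $\mathcal E$, and $|q_m-s_m|\leq 2(s_m-s_m^2)$. Hence $q_m-r_m\to0$ strongly, so $(q_m)$ also satisfies \eqref{eq:central}.

Now $q_maq_m-q_ma=q_m(aq_m-q_ma)\to0$ strongly, and likewise for $1-q_m$. This gives (1). For (2), write $\psi=\langle\,\cdot\,\xi,\eta\rangle$ with $\xi,\eta\in H$ and $\|\xi\|^2=\|\eta\|^2=\|\psi\|$. Then $\|q_m\psi q_m\|\leq\|q_m\xi\|\|q_m\eta\|\to t\|\psi\|$.
\end{proof}

\section{Full factors and bilinear forms}\label{section:forms}\bigskip

Let $\rho$ be a faithful state on a unital C$^*$-algebra $R$. Consider the vector space
$$\mathcal P_\rho:=\{(a,b)\in R\times R: a\rho=\rho b\}$$
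with the inner product norm given by $\|(a,b)\|_\rho^2:=\frac12(\rho(a^*a)+\rho(bb^*))$. Note that $(1,1)$ is a unit vector of $\mathcal P_\rho$.

We call $\rho$ \textit{rigid} if for every $\varepsilon>0$ there is a finite set $\mathcal F\subseteq\mathcal P_\rho$ with the following property. Whenever a net $(\mu_\alpha)$ of states on $R$ converges weak$^*$ to $\rho$ and satisfies $\|a\mu_\alpha-\mu_\alpha b\|\to0$ for all $(a,b)\in\mathcal F$, we have $\limsup_\alpha\|\mu_\alpha-\rho\|\leq\varepsilon$. When $R$ is a von Neumann algebra, the states $\mu_\alpha$ are not assumed to be normal.

For the trace of a full $\mathrm{II}_1$ factor, the next lemma is a reformulation of Connes' spectral gap theorem \cite{connes76}. The general case is close in spirit to the results of \cite{bmo}.

\begin{lemma}\label{lemma:rigid}
Every faithful normal state $\rho$ on a full factor $R$ with separable predual is rigid.
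\end{lemma}

\begin{proof}
Let $(R,H,J,P)$ be the standard form, let $\xi\in P$ be the vector of $\rho$, and let $\Delta$ be its modular operator. If $b$ is an entire analytic element for $\sigma^\rho$ and $a:=\sigma^\rho_{-i}(b)$, then $\Delta b\xi=a\xi$ and $(a,b)\in\mathcal P_\rho$. The vectors $b\xi$ of this kind form a core for $\Delta$. By separability, we can choose a countable set $\{b_k:k\in\mathbb N\}$ of entire analytic elements, closed under adjoints, such that the vectors $b_k\xi$ span a core. Put $a_k:=\sigma^\rho_{-i}(b_k)$.

Let $e_\xi$ be the projection onto $\C\xi$. By Theorem~\ref{theo:known}(2) there is a separable unital C$^*$-subalgebra $A\subseteq R$, containing all $a_k$ and $b_k$, such that $e_\xi\in C^*(A\cup JAJ)$. Let $(c_k)$ be dense in $A$.

Suppose that rigidity fails for some $\varepsilon>0$. Then for every $m$ there are a state $\mu_m$ and $x_m\in B_R$ such that
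\begin{equation}\label{eq:states}
\Re(\mu_m-\rho)(x_m)>\varepsilon,\qquad |(\mu_m-\rho)(c_k)|<\tfrac1m,\qquad \|a_k\mu_m-\mu_mb_k\|<\tfrac1m\qquad(k\leq m).
\end{equation}
We may assume that $\mu_m$ is normal, by Day's convexity argument. Indeed, the normal states satisfying the first two conditions form a convex set $K$ whose weak$^*$ closure contains $\mu_m$. If no element of $K$ satisfied the third condition, the Hahn--Banach theorem would give $u_1,\ldots,u_m\in R$ with $\sum_k\|u_k\|\leq1$ and $\Re\sum_k(a_k\mu-\mu b_k)(u_k)\geq1/m$ for all $\mu\in K$. The same inequality would then hold for $\mu_m$, contradicting \eqref{eq:states}.

Let $\xi_m\in P$ be the vector of $\mu_m$. Consider the standard form $(\mathcal R,H_\U,J_\U,P_\U)$ of Theorem~\ref{theo:known}(3), and the vector $\eta:=(\xi_m)_\U\in P_\U$. Let $\nu$ be its vector state on $\mathcal R$, and let $e\in\mathcal R$ be the support of $\nu$. Every $T\in B(H)$ acts diagonally on $H_\U$ as an operator $T_\U$, and we omit the subscript when $T\in R$. By \eqref{eq:states} and normality, $\nu=\rho$ on $A$ and
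\begin{equation}\label{eq:kms}
\nu(Xa_k)=\nu(b_kX)\qquad(X\in\mathcal R,\ k\in\mathbb N).
\end{equation}
Taking $X=a_k^*(1-e)$ and $X=(1-e)b_k^*$ gives $(1-e)a_k\eta=0$ and $(1-e)b_k^*\eta=0$. Since the set of the $b_k$ is closed under adjoints, $c\eta=ece\,\eta$ for $c=a_k,\,b_k,\,b_k^*$.

The vector $\eta$ is cyclic and separating for $e\mathcal Re$ on $H_0:=eJ_\U eJ_\U H_\U$, and its modular conjugation is the restriction of $J_\U$ \cite[Lemmas 2.6 and 2.9]{haag}. Let $S_\eta$ be its Tomita operator and $\Delta_\eta=S_\eta^*S_\eta$. We have $S_\eta b_k\eta=b_k^*\eta$. By \eqref{eq:kms}, $\langle X^*\eta,b_k^*\eta\rangle=\langle a_k\eta,X\eta\rangle$ for all $X\in e\mathcal Re$, which means that $S_\eta^*b_k^*\eta=a_k\eta$. Therefore
$$\Delta_\eta b_k\eta=a_k\eta.$$

The formula $V(c\xi):=c\eta$, $c\in A$, defines an isometry $V\colon H\to H_\U$. Its range lies in $H_0$ because the vectors $b_k\xi$ span a dense subspace. We have just shown that $\Delta_\eta V=V\Delta$ on a core of $\Delta$. Hence $V(1+\Delta)^{-1}=(1+\Delta_\eta)^{-1}V$, and so $V\Delta^{1/2}\subseteq\Delta_\eta^{1/2}V$. It follows that
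$$J_\U Vb_k\xi=J_\U b_k\eta=\Delta_\eta^{1/2}b_k^*\eta=V\Delta^{1/2}b_k^*\xi=VJb_k\xi,$$
so $J_\U V=VJ$. Thus $T_\U V=VT$ for all $T\in A\cup JAJ$, and therefore also for $T=e_\xi$. Evaluating at $\xi$ gives $(e_\xi)_\U\eta=\eta$, that is, $\lim_\U|\langle\xi_m,\xi\rangle|=1$. Then $\lim_\U\|\mu_m-\rho\|=0$, which contradicts \eqref{eq:states}.
\end{proof}

We now bring in the antisymmetric matrices. With $e_{kl}$ the matrix units of $M_3$, put
$$E_1:=e_{23}-e_{32},\qquad E_2:=e_{31}-e_{13},\qquad E_3:=e_{12}-e_{21}.$$
For a column $z\in\C^3$ let $[z]:=\sum_mz_mE_m$. Then $[z]z=0$, $[z]^*=-[\bar z]$ and $[z]^*[z]=|z|^21-zz^*$. Consequently,
\begin{equation}\label{eq:orth}
\text{if }|z|=1,\text{ then }[\bar z]\text{ and }zz^{T}\text{ are orthogonal matrices of norm one,}
\end{equation}
where orthogonality is meant in the sense of Section 2. For $x=(x_{kl})\in M_3(R)=M_3\otimes R$ define
$$D_1x:=\tfrac12(x_{23}-x_{32}),\qquad D_2x:=\tfrac12(x_{31}-x_{13}),\qquad D_3x:=\tfrac12(x_{12}-x_{21}).$$
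Thus $\Pi x:=\sum_mE_m\otimes D_mx$ is the antisymmetric part of $x$.

The span of $E_1,E_2,E_3$ is one of the Hilbertian subspaces of Arazy and Friedman \cite{af}. Subspaces of this kind were used in \cite{hi} as extremal examples for the noncommutative Grothendieck inequality. The next lemma shows that one of the three coordinates can be allowed to range over $\mathcal P_\rho$.

\begin{lemma}\label{lemma:contraction}
For $z_1,z_2\in\C$, $(a,b)\in\mathcal P_\rho$ and $x\in B_{M_3(R)}$,
$$|z_1\rho(D_1x)+z_2\rho(D_2x)+(a\rho)(D_3x)|\leq\big(|z_1|^2+|z_2|^2+\|(a,b)\|_\rho^2\big)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $r:=(|z_1|^2+|z_2|^2)^{1/2}$. If $r>0$, the unitary matrix
$$U:=\frac1r\begin{pmatrix}\bar z_1&\bar z_2&0\\-z_2&z_1&0\\0&0&r\end{pmatrix}$$
satisfies $rD_1(UxU^T)=z_1D_1x+z_2D_2x$ and $D_3(UxU^T)=D_3x$. So we may assume that $z_1=r$ and $z_2=0$. Since $a\rho=\rho b$, twice the quantity to be estimated is
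$$|\rho(rx_{23}-x_{21}a)+\rho(bx_{12}-rx_{32})|.$$
The first term involves one row of $x$, and the second involves one column. By the Cauchy--Schwarz inequality, their moduli are at most $(r^2+\rho(a^*a))^{1/2}$ and $(r^2+\rho(bb^*))^{1/2}$ respectively. The concavity of the square root finishes the proof.
\end{proof}

Here is the main result of the section. As in \cite{ham2}, the form that we construct factors through a Euclidean space. The use of complex convexity goes back to the example in \cite{kkw}.

\begin{theorem}\label{theo:key}
Let $R$ be a unital C$^*$-algebra with a rigid faithful state $\rho$. Let $A=M_3(R)\oplus A_0$, where $A_0$ is any C$^*$-algebra, possibly $\{0\}$, and let $Y$ be an infinite-dimensional C$^*$-algebra. Then there are norm-one forms $G_0,B\in A^*\otimes Y^*$ and a weak$^*$ neighbourhood $W$ of $G_0$ in the unit ball of $\mathcal B(A,Y)$ such that
$$\|G+B\|\leq2-10^{-9}\qquad\text{for all }G\in W.$$
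If $R$, $A_0$ and $Y$ are von Neumann algebras and $\rho$ is normal, then $G_0$ and $B$ can be taken in $A_*\otimes Y_*$.
\end{theorem}

\begin{proof}
Put $\varepsilon:=10^{-3}$, $\kappa:=10^{-4}$ and $\delta:=10^{-9}$. Let $\mathcal F$ be the finite set given by rigidity for this $\varepsilon$. Choose an orthonormal basis $(a_3,b_3),\ldots,(a_n,b_n)$ of the span of $\mathcal F\cup\{(1,1)\}$ with $(a_3,b_3)=(1,1)$. Extend $D_m$ and $\Pi$ to $A$ by zero on $A_0$, and define
$$\phi_1:=\rho\circ D_1,\qquad\phi_2:=\rho\circ D_2,\qquad\phi_j:=(a_j\rho)\circ D_3\quad(3\leq j\leq n).$$
By Lemma~\ref{lemma:contraction}, $\sum_j|\phi_j(x)|^2\leq\|x\|^2$ for all $x\in A$.

Since $Y$ is infinite-dimensional, it contains pairwise orthogonal positive elements $f_s$ of norm one, indexed by $s\in\{-1,1\}^n$. Choose states $\theta_s$ with $\theta_s(f_s)=1$. In the von Neumann case we take the $f_s$ to be projections and the $\theta_s$ to be normal. Put
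$$y_j:=\sum_ss_jf_s,\qquad g_j:=2^{-n}\sum_ss_j\theta_s\qquad(1\leq j\leq n).$$
Then $g_j(y_k)=\delta_{jk}$, and $\sum_j|g_j(y)|^2\leq\|y\|^2$ by Bessel's inequality. Moreover,
\begin{equation}\label{eq:rademacher}
\|\beta y_k+i\gamma y_l\|=(\beta^2+\gamma^2)^{1/2}\qquad(\beta,\gamma\in\mathbb R).
\end{equation}
Let $\hat\rho$ be the state of $A$ which vanishes on $A_0$ and equals $\frac13\sum_k\rho(x_{kk})$ on $M_3(R)$. Define
$$G_0:=\sum_{j=1}^n\phi_j\otimes g_j,\qquad B:=\hat\rho\otimes g_1.$$
Both forms have norm one, and $G_0(x,y_j)=\phi_j(x)$.

It suffices to take a net $(G_\alpha)$ of forms of norm at most one which converges pointwise to $G_0$, and to prove that $\|G_\alpha+B\|\leq2-\delta$ eventually. We drop the index $\alpha$. The symbol $o(1)$ stands for a quantity which tends to $0$ along the net, uniformly in the algebra elements that range over unit balls.

\medskip\noindent\emph{Step 1. $G$ almost vanishes on the symmetric matrices and on $A_0$:}
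\begin{equation}\label{eq:step1}
\|G(x-\Pi x,\cdot)\|=o(1)\qquad(x\in B_A).
\end{equation}
Let $Z\subseteq\C^3$ consist of the six unit vectors $e_k$ and $(e_k+ie_l)/\sqrt2$, $k<l$. For $z\in Z$, the element $y_z:=\sum_{k\leq3}z_ky_k$ has norm one by \eqref{eq:rademacher}, and $G_0([\bar z]\otimes1,y_z)=1$. Hence $\|G([\bar z]\otimes1,\cdot)\|\to1$. By \eqref{eq:orth}, $[\bar z]\otimes1$ is orthogonal to $zz^T\otimes R$, and it is clearly orthogonal to $A_0$. Lemma~\ref{lemma:convex} gives $\|G(zz^T\otimes c,\cdot)\|=o(1)$ for $c\in B_R$, and $\|G(x_0,\cdot)\|=o(1)$ for $x_0\in B_{A_0}$. The matrices $zz^T$, $z\in Z$, form a basis of the symmetric matrices, so \eqref{eq:step1} follows.

\medskip\noindent\emph{Step 2. The functional $\mu'(c):=G(E_1\otimes c,y_1)$ on $R$ satisfies}
\begin{equation}\label{eq:step2}
\|\mu'-\rho\|\leq\varepsilon+o(1).
\end{equation}
We have $\|\mu'\|\leq1$ and $\mu'\to\rho$ weak$^*$, so $\mu'(1)\to1$. The polar decomposition in $R^{**}$ then shows that the states $\mu:=|\mu'|/\|\mu'\|$ satisfy $\|\mu-\mu'\|\to0$.

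Fix $j\geq3$, write $(a,b):=(a_j,b_j)$, and put $\psi(c):=G(E_3\otimes c,y_j)$. Then $\psi\to a\rho=\rho b$ weak$^*$. Let $r_1,r_2,c_1,c_2\in R$ satisfy $r_1r_1^*+r_2r_2^*\leq1$ and $c_1^*c_1+c_2^*c_2\leq1$. Each of the matrices
$$x^\pm:=\begin{pmatrix}0&\mp ic_2&0\\ \pm ir_2&0&r_1\\0&-c_1&0\end{pmatrix}$$
is an orthogonal sum of a contractive row and a contractive column, so $\|x^\pm\|\leq1$. Also,
$$2\,\Pi x^\pm=E_1\otimes(r_1+c_1)\mp iE_3\otimes(r_2+c_2).$$
Fix a small $t>0$. By \eqref{eq:rademacher}, $\Re G(x^\pm,y_1\pm ity_j)\leq1+t^2/2$. We add these two inequalities and use \eqref{eq:step1}. The mixed terms cancel, and we obtain
\begin{equation}\label{eq:test}
\Re\big[\mu(r_1+c_1)+t\psi(r_2+c_2)\big]\leq2+t^2+o(1).
\end{equation}

Given $d_1,d_2\in B_R$, put $w_1:=a^*+td_1$ and $w_2:=b^*+td_2$. We apply \eqref{eq:test} with
$$r_1=(1-t^2w_1w_1^*)^{1/2},\qquad r_2=tw_1,\qquad c_1=(1-t^2w_2^*w_2)^{1/2},\qquad c_2=tw_2.$$
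Up to errors of order $t^4$, with constants depending only on $\|a\|$ and $\|b\|$,
\begin{align*}
\mu(r_1+c_1)&=2-\tfrac{t^2}2\mu(a^*a+bb^*)-t^3\Re\big[\mu(d_1a)+\mu(bd_2)\big],\\
t\psi(r_2+c_2)&=t^2\psi(a^*+b^*)+t^3\psi(d_1+d_2).
\end{align*}
Both $\mu(a^*a+bb^*)$ and $\psi(a^*+b^*)$ converge to $\rho(a^*a)+\rho(bb^*)=2$. So the terms of order $1$ and $t^2$ in \eqref{eq:test} cancel, and we are left with
$$t^3\Re\big[(\psi-a\mu)(d_1)+(\psi-\mu b)(d_2)\big]\leq Ct^4+o(1),$$
where $C$ depends only on $\|a\|$ and $\|b\|$. Taking the supremum over $d_1$ and $d_2$ gives $\limsup\|a\mu-\mu b\|\leq Ct$. As $t$ is arbitrarily small, $\|a_j\mu-\mu b_j\|\to0$.

By linearity, the same holds for every pair in $\mathcal F$. Rigidity now yields \eqref{eq:step2}.

\medskip\noindent\emph{Step 3. Eventually, $\|G(x,\cdot)\|\leq1/2$ for all $x\in B_A$ with $\Re\hat\rho(x)>1-\delta$.}

Write such an $x$ as $(1+d)\oplus x_0$, with $d\in M_3(R)$ and $x_0\in A_0$. Then $\|d\|\leq2$, $\hat\rho(d^*d)<2\delta$ and $\hat\rho(dd^*)<2\delta$. Hence
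$$h:=\sum_{k,l}(d_{kl}^*d_{kl}+d_{kl}d_{kl}^*)\quad\text{satisfies}\quad\rho(h)<12\delta.$$
By continuous functional calculus, put $p:=(1-h/\kappa)_+$ and $q:=\min\{1,(h/\kappa-1)_+\}$. Then
$$pq=0,\qquad\rho(p)\geq1-12\delta/\kappa,\qquad\|(1-q)h(1-q)\|\leq2\kappa.$$
Let $Q:=1\otimes q$. All entries of $(1-Q)d$ and of $d(1-Q)$ have norm at most $\sqrt{2\kappa}$. Therefore $\|d-QdQ\|\leq6\sqrt{2\kappa}$.

The contractions $E_1\otimes p$ and $\frac12QdQ$ are orthogonal, and by \eqref{eq:step2},
$$\|G(E_1\otimes p,\cdot)\|\geq|\mu'(p)|\geq1-12\delta/\kappa-\varepsilon-o(1).$$
So Lemma~\ref{lemma:convex} bounds $\|G(QdQ,\cdot)\|$. Finally, $\Pi(1\oplus x_0)=0$, so $\|G(1\oplus x_0,\cdot)\|=o(1)$ by \eqref{eq:step1}. Altogether,
$$\|G(x,\cdot)\|\leq6\sqrt{2\kappa}+2\sqrt{8(12\delta/\kappa+\varepsilon)}+o(1)\leq0.3+o(1),$$
which proves the claim of Step 3.

\medskip
To conclude, take $x\in B_A$ and $y\in B_Y$. If $|\hat\rho(x)|\leq1-\delta$, then $|(G+B)(x,y)|\leq2-\delta$. Otherwise Step 3 applies to a unimodular multiple of $x$, and $|(G+B)(x,y)|\leq3/2$.
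\end{proof}

\begin{corollary}\label{coro:negative}
Let $M$ be a von Neumann algebra with separable predual which has a full factor of type $\mathrm{II}$ or $\mathrm{III}$ as a direct summand. Then:
\begin{enumerate}
\item $M\pten Y$ fails the Daugavet property for every infinite-dimensional C$^*$-algebra $Y$.
\item $M_*\iten N_*$ fails the Daugavet property for every infinite-dimensional von Neumann algebra $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
The unit of the full summand is a sum of three equivalent projections, so this summand has the form $M_3(R)$ for a factor $R$. If $(x_m)$ is centralising in $R$, then $(1\otimes x_m)$ is centralising in $M_3(R)$. Hence $R$ is full. By Lemma~\ref{lemma:rigid}, Theorem~\ref{theo:key} applies with $A=M$.

Assertion (1) follows from the weak$^*$ part of Lemma~\ref{lemma:dau}(2). For (2), take $Y=N$. Then $G_0$ and $B$ belong to $M_*\iten N_*$, and $W\cap(M_*\iten N_*)$ is a relative weak neighbourhood of $G_0$ in the unit ball. So Lemma~\ref{lemma:dau}(2) applies again.
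\end{proof}

\section{Injective tensor product}\label{section:injective}\bigskip

We can now characterise the Daugavet property of the injective tensor product of two preduals.

\begin{theorem}\label{theo:injective}
Let $M$ and $N$ be von Neumann algebras with separable preduals and no minimal projections. Then $M_*\iten N_*$ has the Daugavet property if and only if neither $M$ nor $N$ has a full factor as a direct summand.
\end{theorem}

\begin{proof}
Both algebras are infinite-dimensional and have no type I factor as a summand. So the condition is necessary by Corollary~\ref{coro:negative}.

Conversely, assume the condition. Let $w\in M_*\otimes N_*$ have norm one, let $S$ be a slice of the unit ball of $M_*\iten N_*$, and let $0<t<1$. Choose $v\in S\cap(M_*\otimes N_*)$ of norm one. By weak$^*$ compactness there are $x',x''\in B_M$ and $y',y''\in B_N$ with $w(x',y')=v(x'',y'')=1$. Let $(p_m)\subseteq M$ and $(q_m)\subseteq N$ be given by Lemma~\ref{lemma:central} for this $t$, and define $v_m\in M_*\otimes N_*$ by
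$$v_m(x,y):=t^{-2}\,v(p_mxp_m,q_myq_m).$$

Take finite-dimensional subspaces $E\subseteq M_*$ and $F\subseteq N_*$ with $v\in E\otimes F$. The operators $\psi\mapsto t^{-1}p_m\psi p_m$ are uniformly bounded. By Lemma~\ref{lemma:central}(2) and the compactness of $S_E$, the upper limit of their norms on $E$ is at most $1$. The same holds for the corresponding operators on $F$. Since the injective norm respects subspaces, $\limsup_m\|v_m\|\leq1$.

By Lemma~\ref{lemma:central}(1), $v_m\to v$ pointwise on $M\times N$, and hence weakly. It follows that $\|v_m\|\to1$, and that $v_m/\|v_m\|\in S$ for large $m$.

Now consider the contractions
$$x_m:=(1-p_m)x'(1-p_m)+p_mx''p_m,\qquad y_m:=(1-q_m)y'(1-q_m)+q_my''q_m.$$
We have $v_m(x_m,y_m)=v_m(x'',y'')\to1$. Also,
$$w(x_m,y_m)\to w\big((1-t)x'+tx'',\,(1-t)y'+ty''\big),$$
and this limit is within $4t$ of $1$. Therefore $\liminf_m\|w+v_m\|\geq2-4t$. As $t$ is arbitrary, Lemma~\ref{lemma:dau}(1) gives the Daugavet property.
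\end{proof}

For a countably infinite group $\Lambda$, the algebra $L(\Lambda)$ has no minimal projections. So its predual, the Fourier algebra $A(\Lambda)$, always has the Daugavet property.

\begin{corollary}\label{coro:fourier}
Let $\Lambda$ be a countably infinite group. The following are equivalent:
\begin{enumerate}
\item $A(\Lambda)\iten A(\Lambda)$ has the Daugavet property.
\item $A(\Lambda)\iten L_1[0,1]$ has the Daugavet property.
\item $L(\Lambda)$ has no full factor as a direct summand.
\end{enumerate}
These conditions hold if $\Lambda$ is amenable. They fail if $\Lambda$ is a non-abelian free group.
\end{corollary}

\begin{proof}
The equivalence is Theorem~\ref{theo:injective}, since $L_\infty[0,1]$ has no factor summands. If $\Lambda$ is amenable, every factor summand of $L(\Lambda)$ is the hyperfinite $\mathrm{II}_1$ factor \cite{connes76}, which is not full. The free group factors are full.
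\end{proof}

When one of the factors is the algebra itself, there is no obstruction. The proof is the usual perturbation on small projections.

\begin{proposition}\label{prop:easyinj}
If $M$ is a von Neumann algebra with no minimal projections, then $M\iten Y$ has the Daugavet property for every Banach space $Y$.
\end{proposition}

\begin{proof}
We start with an observation. Let $0<\varepsilon<1$, and let $m\in B_M$ have $\|m\|>1-\varepsilon$ and polar decomposition $m=w|m|$. Choose an infinite sequence of non-zero pairwise orthogonal projections $q_k\leq\chi_{(1-\varepsilon,1]}(|m|)$, and normal states $\theta_k$ with $\theta_k(q_k)=1$. The projections $p_k:=wq_kw^*$ are pairwise orthogonal. The functionals $\omega_k:=\theta_k(w^*\,\cdot\,)\in S_{M_*}$ satisfy
\begin{equation}\label{eq:small}
\omega_k(m)>1-\varepsilon,\qquad\omega_k(wq_k)=1,\qquad\omega_k\big((1-p_k)x(1-q_k)\big)=0\quad(x\in M).
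\end{equation}
Moreover, $wq_k$ is orthogonal to $(1-p_k)M(1-q_k)$.

Now let $u\in S_{M\iten Y}$, and let $v$ belong to a slice $S$. Choose $y^*\in S_{Y^*}$ such that $m:=(I\otimes y^*)(u)$ has norm greater than $1-\varepsilon$. Choose $y\in S_Y$ with $\Re y^*(y)>1-\varepsilon$. Letting $M$ act on the first factor, put
$$v_k:=(1-p_k)v(1-q_k)+wq_k\otimes y.$$
Then $\|v_k\|\leq1$. Since $v_k-v=-p_kv-vq_k+p_kvq_k+wq_k\otimes y$, we have $\|\sum_{k\leq K}(v_k-v)\|\leq4$ for every $K$. Hence some $v_k$ lies in $S$. By \eqref{eq:small},
$$\|u+v_k\|\geq\Re(\omega_k\otimes y^*)(u+v_k)>2-2\varepsilon.\qedhere$$
\end{proof}

\begin{remark}
For $M=N=L_\infty[0,1]$, Theorem~\ref{theo:injective} is the complex version of \cite[Theorem 1.1]{rtv}. Together with Theorem~\ref{theo:projective}, it shows that the sufficient condition of \cite[Theorem 3.5]{rz}, namely the WODP of both duals, is also necessary for the preduals considered here. Corollary~\ref{coro:fourier} shows that this condition cannot be relaxed to the Daugavet property for one of the two duals, even if the other factor is $L_1[0,1]$.
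\end{remark}

\section{Projective tensor product}\label{section:projective}\bigskip

We first show that the absence of full summands gives the WODP, in an exact form. The operator that we construct is not normal. It recovers a given finite set of elements from their compressions to a sequence of small corners.

\begin{theorem}\label{theo:wodp}
Let $M$ be a von Neumann algebra with separable predual and with no full factor as a direct summand. Let $E\subseteq M$ be finite, let $x'\in B_M$, and let $S$ be a slice of $B_M$. Then there are $x\in S$ and an operator $T\colon M\to M$ with $\|T\|\leq1$ such that $Tx=x'$ and $Ta=a$ for all $a\in E$. In particular, $M$ has the WODP.
\end{theorem}

\begin{proof}
We may assume that $x'\in E$. Let $D=\{\psi_k:k\in\mathbb N\}$ be a countable dense $\mathbb Q[i]$-linear subspace of $M_*$. Write $\psi_k=\langle\,\cdot\,\xi_k,\eta_k\rangle$ in the standard form.

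We choose inductively numbers $t_n\in(0,1)$ and mutually commuting projections $q_n$ such that, for $k\leq n$, $j<n$ and $a\in E$,
\begin{gather}
\|q_n\psi_kq_n\|\leq t_n\big(\|\psi_k\|+\tfrac1n\big),\qquad|\psi_k(q_naq_n)-t_n\psi_k(a)|\leq t_n/n,\label{eq:ind1}\\
\|q_n\xi_k\|+\|q_n\eta_k\|\leq2^{-n}t_j.\label{eq:ind2}
\end{gather}
To do this, first take $t_n$ so small that $\sqrt{t_n}\,(\|\xi_k\|+\|\eta_k\|)<2^{-n}t_j$ for all $k\leq n$ and $j<n$. Then take for $q_n$ a sufficiently late term of the sequence given by Lemma~\ref{lemma:central} for $t=t_n$ and $\mathcal E=\{q_1,\ldots,q_{n-1}\}$.

The projections $p_n:=q_n\prod_{m>n}(1-q_m)$ are pairwise orthogonal. By \eqref{eq:ind2},
$$\|(q_n-p_n)\xi_k\|+\|(q_n-p_n)\eta_k\|\leq\sum_{m>n}2^{-m}t_n=2^{-n}t_n\qquad(k\leq n).$$
So $t_n^{-1}\|q_n\psi_kq_n-p_n\psi_kp_n\|\to0$ for each $k$. By \eqref{eq:ind1}, for all $\psi\in D$ and $a\in E$,
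\begin{equation}\label{eq:limit}
\limsup_nt_n^{-1}\|p_n\psi p_n\|\leq\|\psi\|,\qquad t_n^{-1}\psi(p_nap_n)\to\psi(a).
\end{equation}

Split $\mathbb N$ into infinitely many infinite sets $I_k$, and put $P_k:=\sum_{n\in I_k}p_n$. Fix $x_0\in S$, and define
$$x_k:=(1-P_k)x_0(1-P_k)+P_kx'P_k\in B_M.$$
The $P_k$ are pairwise orthogonal and $x_k-x_0=-P_kx_0-x_0P_k+P_k(x_0+x')P_k$. Hence $\|\sum_{k\leq K}(x_k-x_0)\|\leq4$ for every $K$. So $x:=x_k$ lies in $S$ for some $k$.

Let $\U$ be a free ultrafilter containing this $I_k$. By \eqref{eq:limit}, the formula
$$\psi(Ty):=\lim_{n,\U}t_n^{-1}\psi(p_nyp_n)\qquad(y\in M,\ \psi\in D)$$
defines a linear operator $T\colon M\to(M_*)^*=M$ with $\|T\|\leq1$ and $Ta=a$ for $a\in E$. Finally, $p_nxp_n=p_nx'p_n$ for $n\in I_k$. Therefore $Tx=Tx'=x'$.
\end{proof}

\begin{theorem}\label{theo:projective}
Let $M$ and $N$ be von Neumann algebras with separable preduals and no minimal projections. The following are equivalent:
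\begin{enumerate}
\item $M\pten N$ has the Daugavet property.
\item Neither $M$ nor $N$ has a full factor as a direct summand.
\item $M$ and $N$ have the WODP.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Corollary~\ref{coro:negative}, and (2)$\Rightarrow$(3) is Theorem~\ref{theo:wodp}. The implication (3)$\Rightarrow$(1) holds for arbitrary Banach spaces by \cite[Theorem 5.4]{mr}. We recall the argument, to make clear that it works with complex scalars.

Let $u=\sum_ix_i\otimes y_i$ have norm one, let $S=\{v:\|v\|\leq1,\ \Re B(v)>\beta\}$ be a slice, and let $\varepsilon>0$. Choose a form $G$ with $\|G\|=G(u)=1$, and unit vectors $x',y'$ with $\Re G(x',y')>1-\varepsilon$. Pick $y_0\in B_N$ with $\|B(\cdot,y_0)\|>\beta$.

The WODP of $M$ gives $x\in B_M$ with $\Re B(x,y_0)>\beta$ and an operator $T_1$ which sends the $x_i$ close to themselves and $x$ close to $x'$. The WODP of $N$ then gives $y\in B_N$ with $\Re B(x,y)>\beta$ and an operator $T_2$ which does the same for the $y_i$, $y$ and $y'$. We can arrange that the form $G(T_1\,\cdot\,,T_2\,\cdot\,)$ has norm at most $1+\varepsilon$, and real part greater than $1-2\varepsilon$ at both $u$ and $x\otimes y$. Thus $x\otimes y\in S$ and $\|u+x\otimes y\|\geq(2-4\varepsilon)/(1+\varepsilon)$.
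\end{proof}

Taking $N=L_\infty[0,1]$, we see that an algebra $M$ as above has the WODP if and only if it has no full summand. For finite factors this reads as follows.

\begin{corollary}\label{coro:gamma}
Let $M$ be a $\mathrm{II}_1$ factor with separable predual. The following are equivalent:
\begin{enumerate}
\item $M$ has property $\Gamma$.
\item $M$ has the WODP.
\item $M\pten M$ has the Daugavet property.
\item $M\pten L_\infty[0,1]$ has the Daugavet property.
\item $M_*\iten M_*$ has the Daugavet property.
\item $M_*\iten L_1[0,1]$ has the Daugavet property.
\end{enumerate}
\end{corollary}

Theorem~\ref{theo:key} also gives separable counterexamples for the projective product.

\begin{corollary}\label{coro:kazhdan}
The separable C$^*$-algebra $A=M_3(C^*_r(SL_3(\mathbb Z)))$ has the Daugavet property. For every infinite-dimensional C$^*$-algebra $Y$, and in particular for $Y=A$ and $Y=C[0,1]$, the space $A\pten Y$ fails it.
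\end{corollary}

\begin{proof}
The algebra $A$ is weakly dense in a $\mathrm{II}_1$ factor. So it has no non-zero projection $p$ with $pAp=\C p$, and it has the Daugavet property by \cite{oik,bm}. By Theorem~\ref{theo:key} and Lemma~\ref{lemma:dau}(2), it remains to show that the canonical trace $\tau$ of $R:=C^*_r(SL_3(\mathbb Z))$ is rigid. We use that $\tau$ is the only tracial state of $R$ \cite{bch}, and that $SL_3(\mathbb Z)$ has property (T) \cite{bhv}.

Let $u_g$ denote the canonical unitaries, and let $\mathcal F$ consist of the pairs $(u_g,u_g)$ with $g$ in a finite Kazhdan set. Suppose that states $\mu_\alpha$ satisfy $\|u_g\mu_\alpha-\mu_\alpha u_g\|\to0$ for these $g$. Let $\xi_\alpha$ be their vectors in the standard form of $R^{**}$. By the Powers--St{\o}rmer inequality \cite[Lemma 2.10]{haag},
$$\|u_gJu_gJ\xi_\alpha-\xi_\alpha\|^2\leq\|u_g\mu_\alpha u_g^*-\mu_\alpha\|\to0.$$
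By property (T), there are unit vectors $\zeta_\alpha$, invariant under the representation $g\mapsto u_gJu_gJ$, with $\|\xi_\alpha-\zeta_\alpha\|\to0$. Their vector states are tracial on $R$, hence equal to $\tau$. Therefore $\|\mu_\alpha-\tau\|\to0$.
\end{proof}

The last case is that of a projective product in which one factor is a predual. For semifinite algebras the result is contained in \cite{qll}, and for separable preduals with the metric approximation property in \cite{rz18}. We give the short general proof in order to complete the classification.

\begin{proposition}\label{prop:easyproj}
If $M$ is a von Neumann algebra with no minimal projections, then $M_*\pten Y$ has the Daugavet property for every Banach space $Y$.
\end{proposition}

\begin{proof}
Let $u\in M_*\otimes Y$ have norm one, and choose a form $G$ with $\|G\|=G(u)=1$. Consider a slice $S=\{v:\|v\|\leq1,\ \Re B(v)>1-\varepsilon\}$, with $\|B\|=1$ and $0<\varepsilon<1$. Choose $y\in S_Y$ such that $m:=B(\cdot,y)\in M$ has norm greater than $1-\varepsilon$, and $y^*\in S_{Y^*}$ with $y^*(y)=1$. Let $w$, $p_k$, $q_k$ and $\omega_k$ be as in \eqref{eq:small}, so that $\omega_k\otimes y\in S$. Define
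$$G_k(\psi,z):=G\big((1-q_k)\psi(1-p_k),z\big)+\psi(wq_k)\,y^*(z).$$
Since $wq_k$ is orthogonal to $(1-p_k)M(1-q_k)$, we have $\|G_k\|\leq1$. By \eqref{eq:small}, $G_k(\omega_k\otimes y)=1$. As $p_k$ and $q_k$ tend strongly to $0$, $G_k(u)\to1$. Hence $\|u+\omega_k\otimes y\|\to2$.
\end{proof}

We close with two remarks.

\begin{remark}
It was asked in \cite{mr} whether the Daugavet property implies the WODP. The known counterexamples are a subspace of $L_\infty$ constructed in \cite{ham1} and the spaces of \cite{ham2}, which include some spaces of Lipschitz functions. By Theorem~\ref{theo:projective}, every full factor of type $\mathrm{II}$ or $\mathrm{III}$ with separable predual is another one. Among von Neumann algebras with separable predual, the only counterexamples are those which have such a factor as a direct summand.
\end{remark}

\begin{remark}
Complex scalars are used in an essential way, through Lemma~\ref{lemma:convex}. We have not determined whether the same classification holds for the real spaces of self-adjoint elements. For general C$^*$-algebras, Theorem~\ref{theo:key} provides an obstruction, but we do not have a full characterisation.
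\end{remark}

\end{document}
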